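# A short proof that $\mathbb G(\mathbb F_q[t])$ is the lattice of minimum covolume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salehi Golsefidy proved that $\mathbb G(\mathbb F_q[t])$ is, up to automorphism, the unique lattice of minimum covolume in $\mathbb G(\mathbb F_q((t^{-1})))$, for simply connected Chevalley groups of rank at least 2 and of classical type or type $E_6$, under restrictions on $q$. We give a short proof that uses no arithmeticity theorem, no Tamagawa numbers and no group cohomology. It works for every irreducible root system of rank at least 2 and every prime power $q\ge5$.

## 1. Introduction

Let $q$ be a power of a prime $p$, and put $F=\mathbb F_q((t^{-1}))$, $\mathcal O=\mathbb F_q[[t^{-1}]]$ and $R=\mathbb F_q[t]$. Let $\mathbb G$ be a simply connected Chevalley group. As in [SG1, §§2, 7], $\mathbb G$ is almost simple; Remark 3 explains why this is necessary. Put
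$$G=\mathbb G(F),\qquad \Lambda=\mathbb G(R),\qquad K=\ker\big(\mathbb G(\mathcal O)\to\mathbb G(\mathbb F_q)\big).$$
Normalize Haar measure by $\mu(K)=1$, and write $\operatorname{covol}\Gamma=\mu(G/\Gamma)$.

### Previous results

Lubotzky [Lu] showed that $\mathrm{SL}_2(R)$ has minimum covolume in $\mathrm{SL}_2(F)$. In higher rank the best result I know is the following.

**Theorem** (Salehi Golsefidy [SG1]). *Let $\mathbb G$ be of classical type and rank greater than 1, or of type $E_6$. Assume $p>5$, and also $q>9$ if $\mathbb G$ is not of type $A$. Then, up to an automorphism of $G$, the unique lattice of minimum covolume is $\Lambda$.*

I know of no proof other than the original one. Salehi Golsefidy [SG2] later showed that minimizers are non-uniform for a much wider class of groups, assuming Weil's conjecture on Tamagawa numbers. The analogous theorems for $\mathrm{SL}_n(\mathbb R)$ [Th] and $\mathrm{Sp}_{2n}(\mathbb R)$ [DHK] rest on arithmeticity and Prasad's volume formula.

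### What is new

Call an automorphism of $G$ *standard* if it is a product of inner automorphisms, diagonal automorphisms, and automorphisms induced by continuous $\mathbb F_q$-automorphisms of $F$.

**Main Theorem.** *Let $\mathbb G$ be of any type and of rank at least 2, and let $q\ge5$. Then $\operatorname{covol}\Lambda<2$, and every lattice in $G$ of covolume less than 2 is the image of $\Lambda$ under a standard automorphism. In particular $\Lambda$ has minimum covolume, and up to automorphism it is the only lattice that does.*

This contains the theorem above. It adds the types $E_7,E_8,F_4,G_2$, the characteristics $2,3,5$ (when $q\ge5$), and the case $q=7$ outside type $A$.

The main point is the proof. The proof in [SG1] identifies a global field attached to the lattice. It uses:

- Margulis' arithmeticity theorem;
- the Rohlfs–Borel–Prasad description of maximal arithmetic groups;
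- Harder's theorem on Tamagawa numbers, and strong approximation;
- the Riemann hypothesis for curves, and the Weierstrass gap theorem;
- vanishing theorems for $H^1$ of finite Chevalley groups.

We use none of these, and no result proved in [SG1]. Two ideas replace them.

1. We measure closeness to the identity by a valuation that depends on a real parameter, and minimize over the parameter. This moves any lattice $\Gamma$ of covolume less than $q$ off $K$, in all types at once (§3). It replaces Theorems A and B of [SG1].
2. If $\operatorname{covol}\Gamma<2$, the orbit $K\Gamma/\Gamma$ then fills more than half of $G/\Gamma$. This forces $\Gamma$, after an automorphism, to contain $\mathbb G(\mathbb F_q)$ and a root element $u_\theta(\tau)$ with $\tau^{-1}$ a uniformizer. These generate $\mathbb G(\mathbb F_q[\tau])$ (§4).

**Credit.** The idea of expanding small unipotent elements by conjugation is due to Kazhdan and Margulis [KM]. From [SG1] I take the use of Gille's theorem for this purpose, the threshold 2, and the plan of first finding $\mathbb G(\mathbb F_q)$ inside $\Gamma$. The valuations of §3 are a matrix form of the Moy–Prasad filtrations [MP], although no theorem about those is needed. Lemma 3 is Steinberg's observation that a regular unipotent element lies in only one Borel subgroup.

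## 2. Notation and quoted facts

Let $v$ be the valuation of $F$ with $v(t)=-1$, and let $\mathfrak p=t^{-1}\mathcal O$. Fix a split maximal torus $\mathbb T$ and opposite Borel subgroups $\mathbb B=\mathbb T\mathbb U$ and $\mathbb B^-=\mathbb T\mathbb U^-$ over $\mathbb F_q$.

Plain letters $T,U,B,\dots$ denote $F$-points. The subscripts $\mathcal O$, $q$ and $1$ denote the $\mathcal O$-points, the $\mathbb F_q$-points and the kernel of reduction modulo $\mathfrak p$. Thus $G_{\mathcal O}=K\rtimes G_q$ and $U_{\mathcal O}=U_1\rtimes U_q$.

Let $\Phi$ be the root system, $\theta$ the highest root, $N$ the number of positive roots, and $W$ the Weyl group. The cocharacter lattice $Y$ of $\mathbb T$ is the coroot lattice. Put
$$E=Y\otimes\mathbb R,\qquad C=\{x\in E:\ 0\le\langle\alpha,x\rangle\le1\text{ for all }\alpha>0\}.$$
The compact alcove $C$ meets every orbit of the affine Weyl group $Y\rtimes W$.

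Let $u_\alpha:F\to U_\alpha$ be the usual parametrizations of the root groups. Choose representatives $n_w\in G_q$ with $n_wu_\alpha(c)n_w^{-1}=u_{w\alpha}(\pm c)$. Finally put
$$I=KU_q.$$
This is a pro-$p$ group with $\mu(I)=q^N$.

### Textbook facts

We use the Chevalley commutator formula and the following standard structure theory (see [St], and [IM] for the local decompositions).

**(a)** The Iwasawa and Bruhat decompositions give $G=G_{\mathcal O}B=KG_qB=\bigcup_w In_wB$.

**(b)** Multiplication $U^-\times T\times U\to G$ is injective with open image. Elements of $U$ and $U^-$ have unique root coordinates, for any fixed order of the roots. We have
$$K=U_1^-T_1U_1=U_1T_1U_1^-,\qquad I=U_1^-T_1U_{\mathcal O}.$$
On $U^-T_1U$, the measure $\mu$ is the product of the Haar measures on $T_1$ and on the root coordinates, with $T_1$ and $\mathfrak p$ of mass 1.

**(c)** Each homomorphism $\chi:\mathbb Z\Phi\to F^\times$ defines a *diagonal automorphism*, which fixes $T$ and sends $u_\alpha(c)$ to $u_\alpha(\chi(\alpha)c)$.

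**(d)** The groups $u_{\pm\alpha}(\mathbb F_q)$ with $\alpha$ simple generate $G_q$. Since $R$ is Euclidean, the groups $u_\alpha(R)$ with $\alpha\in\Phi$ generate $\Lambda$ [St, §8].

Standard automorphisms preserve $\mu$. Indeed, $G$ is unimodular, field automorphisms preserve $K$, and by (b) a diagonal automorphism scales $\mu$ by $\prod_{\alpha\in\Phi}|\chi(\alpha)|=1$.

For a lattice $\Gamma$ and a compact open subgroup $J$, the $J$-orbits in $G/\Gamma$ have measure
$$\mu(Jg\Gamma/\Gamma)=\frac{\mu(J)}{|J\cap g\Gamma g^{-1}|}.\tag{1}$$

### Three quoted theorems

The first two are also background results in [SG1]. The last two are used only to bound $\operatorname{covol}\Lambda$.

**(U) Unipotent subgroups.** *Every finite $p$-subgroup of $G$ is conjugate into $U$.*

This is a special case of Gille's theorem [Gi, Theorem 2], which completes work of Borel and Tits: if $[k:k^p]\le p$, every unipotent subgroup of the $k$-points of a simply connected semisimple $k$-group lies in the unipotent radical of a $k$-parabolic. For classical groups and odd $p$, (U) is linear algebra (Remark 1).

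**(B) Birkhoff decomposition.** $G=\bigcup_{\lambda\in Y}I\lambda(t)\Lambda$.

Equivalently, every chamber of the Bruhat–Tits building is $\Lambda$-equivalent to a chamber of the standard apartment [So, Theorem 1].

**(P) Bott's formula** ([Bo]; see also [Hu, §8.9]). *Let $\ell(\lambda)$ be the least length of an element of the coset $\lambda W\subset Y\rtimes W$, and let $e_1,\dots,e_r$ be the exponents of $W$. Then*
$$\sum_{\lambda\in Y}z^{\ell(\lambda)}=\prod_{i=1}^r(1-z^{e_i})^{-1}.$$

## 3. Moving a lattice off $K$

In this section $q$ and the rank are arbitrary.

Fix a closed embedding $\mathbb G\subset\mathrm{GL}_d$ over $\mathbb F_q$ in which $\mathbb T$ is diagonal, with weights $\chi_1,\dots,\chi_d$. Put $\chi_{ij}=\chi_i-\chi_j$. For $x\in E$ and a matrix $M$ over $F$, define
$$\nu_x(M)=\min_{i,j}\big(v(M_{ij})+\langle\chi_{ij},x\rangle\big),\qquad K_x=\{g\in G:\ \nu_x(g-1)>0\}.$$

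We have $\nu_x(M+M')\ge\min(\nu_x(M),\nu_x(M'))$ and $\nu_x(MM')\ge\nu_x(M)+\nu_x(M')$. Hence $K_x$ is a compact open subgroup of $G$, with inverses given by the geometric series. Its finite subgroups are $p$-groups, because $g^{p^k}-1=(g-1)^{p^k}\to0$ for $g\in K_x$.

We record four properties.

**(V1)** With $\|y\|=\max_{i,j}|\langle\chi_{ij},y\rangle|$, we have $|\nu_{x+y}(M)-\nu_x(M)|\le\|y\|$ for $M\ne0$.

**(V2)** For $\lambda\in Y$ and $w\in W$,
$$\nu_{x+\lambda}\big(\lambda(t)M\lambda(t)^{-1}\big)=\nu_x(M)=\nu_{wx}\big(n_wMn_w^{-1}\big).$$

**(V3)** The group $K_x$ contains $T_1$, and contains $u_\alpha(c)$ whenever $v(c)+\langle\alpha,x\rangle>0$. If $x\in C$, conjugation by $I$ preserves $\nu_x$.

**(V4)** Let $\rho\in E$ pair to 1 with every simple root. For $1\ne u\in U$ and $\varepsilon>0$,
$$\nu_{x-\varepsilon\rho}(u-1)\le\nu_x(u-1)-\varepsilon.$$

Property (V1) and the first equality of (V2) are immediate. The second equality holds because $n_w$ has entries in $\mathbb F_q$ and carries the $\chi$-weight space onto the $w\chi$-weight space.

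For the other two, conjugation by $T$ shows that the $(i,j)$ entry of $u_\alpha(c)-1$ vanishes unless $\chi_{ij}=k\alpha$ for an integer $k\ge1$, in which case it lies in $\mathbb F_q\,c^k$. This gives the first sentence of (V3). For $x\in C$ it also gives $\nu_x\ge0$ on each factor of $I=U_1^-T_1U_{\mathcal O}$. So $\nu_x(g^{\pm1})\ge0$ for all $g\in I$, which gives the second sentence. Finally, if $u\in U$ and $(u-1)_{ij}\neq0$, then $\chi_{ij}$ is a nonempty sum of positive roots. Thus $\langle\chi_{ij},\rho\rangle\ge1$, which gives (V4).

**Proposition 1.** *Every discrete subgroup $\Gamma$ of $G$ has a conjugate that meets $K_x$ trivially for some $x\in C$.*

*Proof.* Put
$$\delta(\Gamma,x)=\max\big(\{0\}\cup\{\nu_x(\gamma-1):1\ne\gamma\in\Gamma\}\big),\qquad f(x)=\min_{g\in G}\delta(g\Gamma g^{-1},x).$$
The maximum exists because $\Gamma\cap K_x$ is finite. The minimum exists because, for fixed $x$, the values of $\delta$ are nonnegative and lie in finitely many cosets of $\mathbb Z$.

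By (V1) the function $f$ is continuous, and by (V2) it is invariant under $Y\rtimes W$. So it attains a global minimum $m$, at some $x\in C$. Conjugate $\Gamma$ so that $\delta(\Gamma,x)=m$. We must show that $m=0$.

Suppose $m>0$. By (U) and (a), the finite $p$-group $\Gamma\cap K_x$ lies in $gUg^{-1}$ for some $w\in W$ and $g\in In_w$. Replace $(\Gamma,x)$ by $(g^{-1}\Gamma g,\,w^{-1}x)$. By (V2) and (V3) we still have $\delta(\Gamma,x)=m$, and now $\Gamma\cap K_x\subset U$.

Let $y=x-\varepsilon\rho$ and $1\ne\gamma\in\Gamma$.

- If $\gamma\in K_x$, then $\nu_y(\gamma-1)\le m-\varepsilon$ by (V4).
- If $\gamma\notin K_x$, then $\nu_y(\gamma-1)\le\varepsilon\|\rho\|$ by (V1).

For small $\varepsilon>0$ this gives $f(y)<m$, a contradiction. ∎

**Corollary 2.** *If $\Gamma$ is a lattice with $\operatorname{covol}\Gamma<q$, then its image under some standard automorphism meets $K$ trivially.*

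*Proof.* Conjugate so that $\Gamma\cap K_x=1$. The set $\{c\in F:v(c)+a>0\}$ has measure $q^{\lceil a\rceil}$. So (1), (V3) and (b) give
$$q>\operatorname{covol}\Gamma\ge\mu(K_x)\ge\prod_{\alpha>0}q^{\lceil\langle\alpha,x\rangle\rceil+\lceil-\langle\alpha,x\rangle\rceil}=q^{\#\{\alpha>0\,:\,\langle\alpha,x\rangle\notin\mathbb Z\}}.$$
Hence every $\langle\alpha,x\rangle$ is an integer. By (b) and (V3), the diagonal automorphism $\varphi:u_\alpha(c)\mapsto u_\alpha(t^{\langle\alpha,x\rangle}c)$ maps $K$ into $K_x$. So $\varphi^{-1}(\Gamma)\cap K=1$. ∎

## 4. Finding $\Lambda$ inside the lattice

From now on $q\ge5$ and the rank is at least 2. The next two lemmas hold equally for the opposite choice of positive roots.

**Lemma 3.** *Let $H\subset U_{\mathcal O}$ be a subgroup whose reduction is all of $U_q$. If $g\in G$ and $g^{-1}Hg\subset U$, then $g\in B$. Consequently the normalizer of $H$ lies in $B$, and every finite $p$-subgroup of $G$ containing $H$ lies in $U$.*

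*Proof.* Choose $u\in H$ whose simple-root coordinates are all nonzero. Conjugation by $B$ preserves this property. Write $g=bn_wb'$ with $b,b'\in B$. Then
$$b^{-1}ub\in U\cap n_wUn_w^{-1}=\prod_{\alpha>0,\ w^{-1}\alpha>0}U_\alpha .$$
So $w^{-1}\alpha>0$ for every simple $\alpha$, and $w=1$. The last assertion follows using (U). ∎

For a root $\alpha$, put $Z_\alpha=\{h\in T_q:\alpha(h)=1\}$.

**Lemma 4.** *No root $\beta\ne\pm\alpha$ is trivial on $Z_\alpha$. Consequently, for $\alpha>0$, the centralizer of $Z_\alpha$ in $U$ is $U_\alpha$.*

*Proof.* Let $a$ generate $\mathbb F_q^\times$; its order is at least 4. If $\alpha\perp\beta$, take $h=\beta^\vee(a)$. Then $\alpha(h)=1$ and $\beta(h)=a^2\neq1$.

Otherwise take $h=\beta^\vee(a)^2\,\alpha^\vee(a)^{-\langle\alpha,\beta^\vee\rangle}$. Then $\alpha(h)=1$ and
$$\beta(h)=a^{4-\langle\alpha,\beta^\vee\rangle\langle\beta,\alpha^\vee\rangle}\in\{a,a^2,a^3\},$$
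so again $\beta(h)\ne1$. The second assertion follows because conjugation by $h$ multiplies the $\beta$-coordinate by $\beta(h)$. ∎

We shall also use the following fact about any subgroup $\Gamma$ of $G$:
$$T_q\subset\Gamma\ \text{ and }\ u_\alpha(c)\in\Gamma\quad\Longrightarrow\quad u_\alpha(\mathbb F_q\,c)\subset\Gamma.\tag{2}$$
Indeed, conjugation by $\alpha^\vee(a)$ multiplies $c$ by $a^2$, and every element of $\mathbb F_q$ is a sum of two squares.

**Proposition 5.** *Let $\Gamma$ be a lattice with $\Gamma\cap K=1$ and $\operatorname{covol}\Gamma<2$. Then its image under some standard automorphism contains $\Lambda$.*

*Proof.* Every automorphism applied below preserves $K$, and so preserves the hypotheses. By (1) the orbit $K\Gamma/\Gamma$ has measure 1. Therefore
$$\text{every open subset of }G/\Gamma\text{ disjoint from }K\Gamma/\Gamma\text{ has measure less than }1.\tag{3}$$

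**Step 1. We may assume $\Gamma\cap G_{\mathcal O}=G_q$.**

For $g\in G_q$, the translate $gK\Gamma/\Gamma$ has measure 1, so it meets $K\Gamma/\Gamma$ by (3). Since $g$ normalizes $K$, this says that $\Gamma$ meets $gK$. Hence reduction $\Gamma\cap G_{\mathcal O}\to G_q$ is an isomorphism. Let $\sigma$ be its inverse. We shall arrange that $\sigma$ is the identity.

By (U) and (a), there are $k\in K$ and $g\in G_q$ with $(kg)^{-1}\sigma(U_q)\,kg\subset U$. Reducing modulo $\mathfrak p$ gives $g^{-1}U_qg\subset U_q$, so $g\in B$ by Lemma 3. After replacing $\Gamma$ by $k^{-1}\Gamma k$, we therefore have $\sigma(U_q)\subset U$.

In the same way, $\sigma(U_q^-)\subset k'U^-k'^{-1}$ for some $k'\in K$. Since $K=U_1T_1U_1^-$, we may take $k'\in U_1$. After conjugating once more, we have both
$$\sigma(U_q)\subset U\qquad\text{and}\qquad\sigma(U_q^-)\subset U^-.$$

The group $\sigma(T_q)$ normalizes $\sigma(U_q)$ and $\sigma(U_q^-)$. By Lemma 3 it lies in $B\cap B^-=T$. The elements of finite order in $T$ lie in $T_q$, so $\sigma$ is the identity on $T_q$.

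It follows that $\sigma(u_\alpha(1))$ commutes with $Z_\alpha$ for every root $\alpha$. By Lemma 4,
$$\sigma(u_\alpha(1))=u_\alpha(c_\alpha)\qquad\text{with }c_\alpha\in1+\mathfrak p.$$
The element $u_\alpha(c_\alpha)u_{-\alpha}(c_{-\alpha})$ has finite order. So does the corresponding matrix in $\mathrm{SL}_2(F)$, whose trace is $2+c_\alpha c_{-\alpha}$. This trace is therefore algebraic over $\mathbb F_q$, and so lies in $\mathbb F_q$. Hence $c_\alpha c_{-\alpha}=1$.

Apply the diagonal automorphism with $\chi(\alpha)=c_\alpha^{-1}$ for all simple $\alpha$. Now $\Gamma$ contains $T_q$ and the elements $u_{\pm\alpha}(1)$ with $\alpha$ simple. By (2) and (d) it contains $G_q$. Since $\Gamma\cap K=1$, we get $\Gamma\cap G_{\mathcal O}=G_q$.

**Step 2. We may assume also that $u_\theta(t)\in\Gamma$.**

Let $w$ be the reflection in $\theta$, and put $s=\theta^\vee(t)\,n_w$. Conjugation by either $s$ or $s^{-1}$ preserves $T_1$ and acts on root elements by
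$$u_\alpha(c)\longmapsto u_{w\alpha}\big(\pm t^{-\langle\alpha,\theta^\vee\rangle}c\big).$$
For positive $\alpha\ne\theta$ we have $\langle\alpha,\theta^\vee\rangle\in\{0,1\}$, and $w\alpha=\alpha$ when the value is 0. This gives
$$sU_qs^{-1}\subset I,\qquad s\,u_\theta(1)\,s^{-1}\in K,\qquad s^{-1}Is\subset u_\theta(t\mathcal O)\,G_{\mathcal O}.\tag{4}$$
For the last inclusion, write $I=U_1^-T_1U_{\mathcal O}$ with the factor $u_{-\theta}(\mathfrak p)$ first. That factor is carried to $u_\theta(t\mathcal O)$, and every other factor is carried into $G_{\mathcal O}$.

By the middle assertion of (4), $s\Gamma s^{-1}$ meets $K$ nontrivially. Hence $s\notin K\Gamma$. As $U_q\subset\Gamma$, we have $K\Gamma=I\Gamma$. So the orbit $Is\Gamma/\Gamma$ is disjoint from $K\Gamma/\Gamma$, and it has measure less than 1 by (3). By (1), the finite $p$-group
$$P=\Gamma\cap s^{-1}Is$$
has order greater than $q^N=|U_q|$. It contains $U_q$ by (4), so $P\subset U$ by Lemma 3.

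Choose $\gamma\in P\setminus U_q$. By (4), $\gamma=u_\theta(a)j$ with $a\in t\mathcal O$ and $j\in U\cap G_{\mathcal O}=U_1U_q$. Multiplying $\gamma$ on the right by an element of $U_q$, we may assume $j\in U_1$. For $h\in Z_\theta$ we then have
$$\gamma^{-1}h\gamma h^{-1}=j^{-1}hjh^{-1}\in\Gamma\cap K=1.$$
By Lemma 4, $j\in U_\theta$. Thus $\gamma=u_\theta(\tau)$ with $\tau\in t\mathcal O$. Moreover $\tau\notin\mathcal O$, because $\Gamma\cap U_{\mathcal O}=U_q$.

So $\tau^{-1}$ is a uniformizer, and $F=\mathbb F_q((\tau^{-1}))$. The continuous $\mathbb F_q$-automorphism of $F$ that sends $\tau$ to $t$ fixes $G_q$ and sends $\gamma$ to $u_\theta(t)$.

**Step 3. Now $\Gamma\supset\Lambda$.**

By (2), the set $A_\alpha=\{c\in R:u_\alpha(c)\in\Gamma\}$ is an $\mathbb F_q$-subspace of $R$. Since $n_w\in\Gamma$ for all $w\in W$, it depends only on the length of $\alpha$. Call it $L$ for long roots and $S$ for short roots; if there is only one length, all roots count as long. We know that $1,t\in L$ and $1\in S$. By (d) it suffices to show that every $A_\alpha$ equals $R$.

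Unless $\Phi$ has type $C_r$ (including $B_2=C_2$), there are long roots $\alpha,\beta$ at angle $2\pi/3$. For these, $[u_\alpha(a),u_\beta(b)]=u_{\alpha+\beta}(\pm ab)$. So $L$ is a ring, and $L=R$. This finishes the case of one root length.

If there are two lengths, take adjacent simple roots $\alpha$ (long) and $\beta$ (short). For $a\in L$ and $b\in S$,
$$[u_\alpha(a),u_\beta(b)]=gg',\qquad g=u_{\alpha+\beta}(\pm ab)\,u_{\alpha+2\beta}(\pm ab^2).$$
Here $g'=1$ except in type $G_2$. In that type $g'$ is a product of long root elements with parameters in $R=L$. So $g\in\Gamma$ in every case.

By Lemma 4, choose $h\in Z_{\alpha+2\beta}$ with $\zeta=(\alpha+\beta)(h)\ne1$. Then
$$hgh^{-1}g^{-1}=u_{\alpha+\beta}\big(\pm(\zeta-1)ab\big)\in\Gamma.$$
By (2) the first factor of $g$ lies in $\Gamma$, and hence so does the second.

The root $\alpha+\beta$ is short, so taking $a=t$ gives $tS\subset S$. Hence $S=R$. In type $C_r$ the root $\alpha+2\beta$ is long, so taking $b=t$ gives $t^2L\subset L$. Since $1,t\in L$, we get $L=R$ in this type too. ∎

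## 5. The covolume of $\Lambda$, and the end of the proof

**Lemma 6.** *The discrete group $\Lambda$ is a lattice, and $\operatorname{covol}\Lambda<2$.*

*Proof.* Let $\lambda\in Y$. The length $\ell(\lambda)$ is the number of affine root hyperplanes that strictly separate $\lambda$ from the interior of $C$. Thus $\ell(\lambda)=\sum_{\alpha>0}\ell_\alpha$, where, with $m=\langle\alpha,\lambda\rangle$,
$$\ell_\alpha=-m\ \text{ if }m\le0,\qquad \ell_\alpha=m-1\ \text{ if }m>0.$$

For each $\alpha>0$, the group $I\cap\lambda(t)\Lambda\lambda(t)^{-1}$ contains
$$u_\alpha(\mathcal O\cap t^mR)\qquad\text{and}\qquad u_{-\alpha}(\mathfrak p\cap t^{-m}R).$$
The first has $q^{1-m}$ elements if $m\le0$, and the second has $q^m$ elements if $m>0$. In either case this number is $q^{1+\ell_\alpha}$. By the uniqueness of coordinates in (b),
$$|I\cap\lambda(t)\Lambda\lambda(t)^{-1}|\ge q^{N+\ell(\lambda)}.$$
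Now (B), (1) and (P) give
$$\operatorname{covol}\Lambda\le\sum_{\lambda\in Y}q^{-\ell(\lambda)}=\prod_{i=1}^r(1-q^{-e_i})^{-1}.$$
The exponents of an irreducible root system are positive integers, and none occurs more than twice. Since $q\ge5$,
$$\prod_i(1-q^{-e_i})\ge1-\sum_iq^{-e_i}>1-\frac2{q-1}\ge\frac12 .\qquad∎$$

**Proof of the Main Theorem.** Lemma 6 gives the first assertion. Let $\Gamma$ be a lattice of covolume less than 2. By Corollary 2 we may assume $\Gamma\cap K=1$, so $\operatorname{covol}\Gamma\ge1$ by (1). By Proposition 5 we may then assume $\Gamma\supset\Lambda$. Hence
$$[\Gamma:\Lambda]=\frac{\operatorname{covol}\Lambda}{\operatorname{covol}\Gamma}<2,$$
and $\Gamma=\Lambda$. Standard automorphisms preserve covolume, so the last assertion follows. ∎

## 6. Remarks

These remarks are not used in the proof.

**1. Fact (U) for classical groups and odd $p$.** A finite $p$-group $P$ acting on a nonzero $F$-vector space fixes a nonzero vector. By induction this gives an invariant full flag for $\mathrm{SL}_n$, and an invariant maximal isotropic flag for $\mathrm{Sp}_{2n}$.

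If $P$ acts nontrivially on a split quadratic space $V$, then $(V^P)^\perp\ne0$ contains a fixed vector $e\ne0$. This vector is isotropic, and induction on $e^\perp/Fe$ again gives an invariant maximal isotropic flag. In each case $P$ is conjugate into $B$, hence into $U$, since $T$ has no $p$-torsion.

**2. A uniform Kazhdan–Margulis neighbourhood.** The second congruence subgroup $\ker(G_{\mathcal O}\to\mathbb G(\mathcal O/\mathfrak p^2))$ factors as in (b). So by (V3) it lies in $K_x$ for every $x\in C$. By Proposition 1, every discrete subgroup has a conjugate that meets it trivially, for every type and every $q$.

Theorem A of [SG1] has, in place of 2, the largest coefficient of the highest root, which lies between 3 and 6 in the exceptional types. See [GLM] for a Kazhdan–Margulis theorem that also covers non-split groups in good characteristic.

**3. The types $A_1$ and $D_2=A_1\times A_1$ must be excluded.** Let $A$ be an $\mathbb F_q$-complement of $\mathfrak p$ in $F$ that contains $1$, $t$ and $t^2+t^{-1}$. Put $\Gamma_A=\langle\mathrm{SL}_2(\mathbb F_q),u_\theta(A)\rangle\subset\mathrm{SL}_2(F)$.

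The groups $\mathrm{SL}_2(\mathbb F_q)$ and $T_q\,u_\theta(A\cap t^n\mathcal O)$, for $n\ge1$, fix the successive vertices of a ray in the tree. They have the same orders, and the same actions on neighbouring vertices, as when $A$ is replaced by $R$. So the proof of Nagao's theorem [Se, II.1.6] shows that $\Gamma_A$ is a lattice with the same covolume as $\mathrm{SL}_2(R)$.

However, the traces of $\Gamma_A$ include $2+a$ for all $a\in A$, so they generate a ring containing $t^{-1}$. The traces of any automorphic image of $\mathrm{SL}_2(R)$ lie in a discrete ring. Thus the theorem fails for $A_1$, and the lattice $\Gamma_A\times\Gamma_A$ shows that it fails for $D_2$.
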